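\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\emph{#1 ---\;}}{\hfill\textbf{Q.E.D.}\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mp}{\mathcal M^+}
\newcommand{\Mm}{\mathcal M^-}
\newcommand{\e}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Dp}{D_{x'}}
\newcommand{\Dpp}{D^2_{x'}}
\newcommand{\hyp}[1]{$(\mathbf H_{\mathrm{#1}})$}
\newcommand{\topic}[1]{\par\bigskip\noindent\textit{#1 ---}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{(#1)} \textit{#2}}
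\newcommand{\assume}[2]{\par\medskip\noindent\hyp{#1} --- \emph{#2}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Optimal Regularity and Sharp Comparison Results for Fully Nonlinear Parabolic Equations with Degenerate Ventcell Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study fully nonlinear, uniformly parabolic equations with up to quadratic growth in the gradient, under a Ventcell boundary condition whose second-order part is fully nonlinear and may degenerate arbitrarily. No convexity is assumed. We prove that continuous viscosity solutions are Lipschitz continuous along the boundary and log-Lipschitz continuous in the normal direction. Both moduli are optimal, even for constant coefficients; in particular, the gradient can blow up at the boundary. The boundary diffusion coefficient only has to be H\"older continuous with an exponent larger than $1/2$, and we prove strong comparison results under the same condition. The exponent $1/2$ is critical for both regularity and comparison, already for the heat equation with a linear boundary condition. As an application, we solve the ergodic problem and obtain exponential convergence for large times when the equation is Lipschitz continuous in the gradient.
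\end{abstract}

\section{Introduction}

For Neumann type boundary conditions, the theory of viscosity solutions provides comparison results (Ishii \cite{Is}, Barles \cite{Ba}), regularity up to the boundary (Barles and Da Lio \cite{BDL}, Milakis and Silvestre \cite{MS}, Li and Zhang \cite{LZ}) and the large time behavior of solutions (Da Lio \cite{DL}). It has been known since Ventcell \cite{Ve} that the Maximum Principle allows a larger class of boundary conditions, which contain a degenerate elliptic operator of second order acting along the boundary.

Barles and Chasseigne \cite{BC} obtained the first comparison results for viscosity solutions in this class, and they left three questions open. Are the solutions of class $C^{0,\alpha}$ for $\alpha\in(0,1]$, so that one can study the ergodic problem and the large time behavior? Can the Lipschitz dependence of the coefficients on time be weakened? Can the equation grow superlinearly in the gradient?

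\topic{The purpose of this article} We answer these questions for uniformly parabolic equations, with no nondegeneracy assumption on the second-order part of the boundary condition. The answer to the first one is positive for every $\alpha<1$ and negative for $\alpha=1$: the exact modulus of continuity is $r\log(1/r)$.

\topic{The problem and the results} After the boundary has been flattened, the problem reads
\begin{align}
u_t+F(x,t,Du,D^2u)&=0\quad\text{in }\{x_N>0\},\label{E}\\
\kappa u_t-u_{x_N}+G(x,t,\Dp u,\Dpp u)&=0\quad\text{on }\{x_N=0\},\label{V}
\end{align}
where $x=(x',x_N)\in\R^{N-1}\times\R$, $N\ge2$, and $\kappa\ge0$ is a constant. The function $F$ is uniformly elliptic, has H\"older continuous coefficients and may grow quadratically in $Du$. The model for $G$ is the Isaacs operator
\begin{equation}\label{isaacs}
G(x,t,p,M)=\sup_i\inf_j\big\{-\Tr\big(\sigma_{ij}\sigma_{ij}^{T}(x,t)M\big)-b_{ij}(x,t)\cdot p-g_{ij}(x,t)\big\}.
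\end{equation}
The rank of $\sigma_{ij}$ is arbitrary, and may depend on the point and on the indices. We need $b_{ij},g_{ij}$ to be H\"older continuous, and $\sigma_{ij}$ to be H\"older continuous with exponents larger than $1/2$ in $x$ and $1/4$ in $t$. Our results are the following.
\begin{enumerate}
\item[$(i)$] Every continuous solution satisfies, locally and for some $\delta>0$,
\[
|u(x,t)-u(y,s)|\le C\Big(|x'-y'|+|t-s|^{\frac12+\delta}+|x_N-y_N|\log\frac1{|x_N-y_N|}\Big).
\]
\item[$(ii)$] The logarithm cannot be removed and the trace need not be differentiable, even when $F$ is a Pucci operator and $G$ depends only on $\Dpp u$. With a Neumann condition, solutions of the same equation are $C^{2,\alpha}$ in the stationary case \cite{MS}.
\item[$(iii)$] Semicontinuous sub- and supersolutions can be compared. The only further assumption concerns comparison for \eqref{E} away from the boundary.
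\item[$(iv)$] Result $(i)$ fails for $\sigma\in C^{0,1/2}$, and local comparison fails for $\sigma\in C^{0,\nu}$, for every $\nu<1/2$. Both examples are linear.
\item[$(v)$] If moreover $F$ is Lipschitz continuous in the gradient and the data do not depend on $t$, the ergodic problem has a unique solution up to constants, and this solution attracts all the others at an exponential rate.
\end{enumerate}
Our comparison result does not contain those of \cite{BC}, which also cover first-order equations and equations that degenerate in the tangential directions. We do not treat these cases.

\topic{Earlier work} Linear Ventcell problems with smooth coefficients were studied through Feller semigroups by Bony, Courr\`ege and Priouret \cite{BCP}. The associated diffusions were constructed by Stroock and Varadhan \cite{SV} and by Watanabe \cite{Wat}; see also Takanobu and Watanabe \cite{TW}. In \cite{Wat} the boundary diffusion may degenerate, and $\sigma$ is Lipschitz continuous as in \cite{BC}.

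A priori estimates for linear and quasilinear problems in nondivergence form go back to Luo and Trudinger \cite{LT}, and are surveyed by Apushkinskaya and Nazarov \cite{AN}. To our knowledge, the H\"older estimates of that theory need a boundary diffusion which is uniformly elliptic, up to a scalar factor that may vanish. Our second counterexample shows that, for a general degenerate diffusion, the answer depends on the regularity of $\sigma$. Finally, when \eqref{E} is the Laplace equation, the trace of $u$ solves $(-\Delta)^{1/2}u+G=0$. Regularity for equations of this mixed type was studied by Barles, Chasseigne, Ciomaga and Imbert \cite{BCCI}.

\topic{The difficulty} Replacing $u$ by $u(rx,r^2t)/r$ multiplies the second-order term of \eqref{V} by $1/r$. At small scales the normal derivative is therefore negligible, and one is left with a degenerate equation on the boundary, which has no regularizing effect. This rules out the usual scale invariant arguments. Moreover, as is explained in \cite{BC}, one cannot avoid the boundary condition by a choice of test-function, as one does for Neumann problems.

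\topic{The strategy} We prove that tangential increments satisfy an approximate maximum principle in a thin layer, of height $\ell$ and width $\ell^{1/4}$. They are controlled by the increments on the top of the layer, where interior estimates are available, up to an error which is smaller than $\ell$ by a power. The layer has to be wide because the boundary diffusion travels a distance $\sqrt\ell$ before the process leaves it. Iterating over the scales gives the regularity.

We run this argument on $u(x,t)-v(y,s)$, where $u\le v$ are a semicontinuous subsolution and supersolution. This has two advantages. Quadratic growth is handled by adding constants to $v$, and the comparison result follows from the same estimate.

Three ideas are taken from \cite{BC}: the boundary condition holds in a strong sense; a concave penalization of $|x_N-y_N|$ forces the two points to the same height; and Jensen's lemma can then be applied to the traces. The interior arguments are those of Ishii and Lions \cite{IL}. The example in $(ii)$ uses a Cartan cubic, following Nadirashvili, Tkachev and Vl\u adu\c t \cite{NTV,NV}; see also Chu \cite{Chu}. The singular solutions of \cite{NTV,NV} are homogeneous of degree larger than one, whereas we have to work at degree one, where uniform ellipticity is lost.

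\topic{Organization} Section~\ref{prelim} contains the hypotheses and the classical tools, and Section~\ref{main} the statements. Section~\ref{doubling} analyzes the doubling of variables. The regularity, comparison and optimality results are proved in Sections~\ref{reg}, \ref{comp} and \ref{examples}. Section~\ref{further} treats existence and the large time behavior, and lists open questions. An algebraic lemma is proved in the Appendix.

\section{Preliminaries}\label{prelim}

We write $X=(x,t)$, $Y=(y,s)$, $Z=(z,\tau)$ for points of $\R^{N+1}$, and set
\[
\HH=\{x_N\ge0\},\qquad\Gamma=\{x_N=0\},\qquad Q_R=\{|x'|<R,\ 0\le x_N<R,\ |t|<R\}.
\]
The projection of $X$ on $\Gamma$ is $X'=(x',0,t)$, so that time is a tangential variable. Besides the Euclidean norm $|X|$ we use $\|X\|=(|x|^4+t^2)^{1/4}$, which satisfies the triangle inequality. Note that $|X|\le2\|X\|$ if $\|X\|\le1$. The symbols $D,D^2$ denote space derivatives, and $|M|$ is the operator norm of a symmetric matrix. The Pucci operators $\Mp(M)$ and $\Mm(M)$ are the supremum and the infimum of $\Tr(AM)$ over $\lambda I\le A\le\Lambda I$.

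\subsection{Hypotheses}

We fix $0<\lambda\le\Lambda$, $K\ge1$, $0<\gamma\le1$ and $0\le\kappa\le K$. A constant is \emph{universal} if it depends only on $N,\lambda,\Lambda,K,\gamma$. The functions $F$ and $G$ are always continuous.

\assume{F}{Uniform ellipticity and quadratic growth.} We have $|F(X,0,0)|\le K$ and
\begin{align*}
F(X,p,M_1)-F(X,p,M_2)&\le\Mp(M_2-M_1),\\
|F(X,p,M)-F(X,q,M)|&\le K(1+|p|+|q|)|p-q|,\\
|F(X,p,M)-F(Y,p,M)|&\le K\|X-Y\|^\gamma(1+|p|^2+|M|).
\end{align*}

\assume{G}{Degenerate Ventcell condition.} The function $G$ is nonincreasing in its matrix variable, $|G(X,0,0)|\le K$, and
\[
|G(X,p,M_1)-G(X,q,M_2)|\le K(|p-q|+|M_1-M_2|).
\]
Moreover, if $a\ge0$ and $M_1\xi_1\cdot\xi_1-M_2\xi_2\cdot\xi_2\le a|\xi_1-\xi_2|^2$ for all $\xi_1,\xi_2\in\R^{N-1}$, then
\begin{equation}\label{Gstruct}
G(Y,p,M_2)-G(X,p,M_1)\le K\|X-Y\|^\gamma\big(1+|p|+a\|X-Y\|\big).
\end{equation}

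The operator \eqref{isaacs} satisfies \hyp{G} if, for the distance $\|X-Y\|$, the $b_{ij},g_{ij}$ are bounded in $C^{0,\gamma}$ and the $\sigma_{ij}$ are bounded in $C^{0,(1+\gamma)/2}$. To see this, take for $\xi_1,\xi_2$ the columns of $\sigma_{ij}(X),\sigma_{ij}(Y)$.

In a domain $\Omega$ with outward normal $n$, the problem is
\begin{equation}\label{P}
\begin{cases}
u_t+F(x,t,Du,D^2u)=0&\text{in }\Omega\times(0,T),\\
\kappa u_t+\partial_nu+G(x,t,\nabla_Tu,\nabla_T^2u)=0&\text{on }\partial\Omega\times(0,T),
\end{cases}
\end{equation}
where $\nabla_Tu,\nabla^2_Tu$ are the Riemannian gradient and Hessian of the trace of $u$. As in \cite[Section 2]{BC}, we flatten the boundary by normal coordinates, in which $x_N$ is the distance to $\partial\Omega$ and $\partial_n=-\partial_{x_N}$. Then \eqref{P} takes the form \eqref{E}-\eqref{V}.

\assume{\Omega}{The problem in a bounded domain.} The set $\Omega$ is bounded, connected and of class $C^{3,1}$. The function $F$ satisfies \hyp{F} on $\Ob\times[0,T]$, and $G$ satisfies \hyp{G} in each of finitely many normal charts covering $\partial\Omega$.

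\medskip
Normal charts are $C^{2,1}$. They preserve \hyp{F}, with other constants, as well as the class of Isaacs operators just described. We denote by $d\in C^2(\Ob)$ a function which is positive in $\Omega$ and equals the distance to $\partial\Omega$ near $\partial\Omega$.

A comparison result for \eqref{P} requires one inside the domain. For this we use either of the following assumptions. Neither of them is needed for the regularity result.

\assume{A}{H\"older exponent above $1/2$ in space.} For some $\gamma_1>1/2$,
\[
|F(x,t,p,M)-F(y,t,p,M)|\le K|x-y|^{\gamma_1}(1+|p|^2+|M|).
\]

\assume{B}{Linear growth and interior comparison.} The function $F$ is $K$-Lipschitz continuous in $p$. If $u$ is a subsolution and $v$ a supersolution of the equation near a point of $\Omega\times(0,T)$, then $u-v$ does not have a strict local maximum at this point.

\medskip
The last property holds whenever the Cauchy--Dirichlet problem in small cylinders satisfies comparison. By Schauder theory, \hyp{B} therefore holds for every linear $F$ satisfying \hyp{F}. See also Remark~\ref{AB}.

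\subsection{Pairs of Sub- and Supersolutions}

Subsolutions are bounded and upper semicontinuous, supersolutions are bounded and lower semicontinuous, and test-functions are $C^2$ in $(x,t)$. Boundary conditions are understood in the relaxed sense of \cite[Section 7]{CIL}. From here to the end of Section~\ref{comp}, \hyp{F} and \hyp{G} are assumed.

Let $\OO$ be relatively open in $\HH$. We call $(u,v)$ a \emph{pair} in $\OO$ if $v$ is a supersolution of \eqref{E}-\eqref{V} in $\OO$ and $u$ is a subsolution of the same problem with $F$ replaced by $F-K(1+|p|)$. This extra term will allow us to subtract smooth functions from $u$. By \hyp{F}, both $w=u$ and $w=-v$ satisfy
\begin{equation}\label{pucci}
w_t-\Mp(D^2w)\le3K(1+|Dw|^2)\quad\text{in }\OO\setminus\Gamma.
\end{equation}
It follows, as in \cite[Section 3.3]{BC}, that \emph{the boundary inequalities hold in the strong sense}. Indeed, if $\varphi$ touches $u$ from above at a point of $\Gamma$, so does $\varphi+\eta x_N-Lx_N^2$ for $\eta,L>0$. For large $L$ this function violates \eqref{pucci}, so it satisfies the boundary inequality, and we let $\eta\to0$. The argument for $v$ is the same.

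Suppose that $X,Y\notin\Gamma$ and $\psi\in C^2$. Let $(b,p,M_1)$ be in the closed parabolic superjet of $u-\psi$ at $X$, and $(b,p,M_2)$ in the closed parabolic subjet of $v$ at $Y$, with $E:=M_2-M_1\ge0$. Subtracting the two viscosity inequalities and using \hyp{F} gives
\begin{equation}\label{subtract}
\begin{split}
\psi_t-\Mp(D^2\psi)+\lambda\Tr E\le{}&2K(1+|p|+|D\psi|)(1+|D\psi|)\\
&+K\|X-Y\|^\gamma(1+|p|^2+|M_2|).
\end{split}
\end{equation}

Finally, let $0<\ell\le\omega\le1$. The rescaling
\begin{equation}\label{scale}
u\mapsto\omega^{-1}u(x_0+\ell x,t_0+\ell^2t)
\end{equation}
replaces $F$ by $\ell^2\omega^{-1}F(x_0+\ell x,t_0+\ell^2t,\omega p/\ell,\omega M/\ell^2)$, which satisfies \hyp{F} with the same constants. Away from $\Gamma$, it transforms pairs into pairs.

\subsection{Classical Tools}

\noindent\textbf{(T1)} \emph{The Jensen--Ishii Lemma} \cite[Theorems 3.2 and 8.3]{CIL}. Suppose that $(u-\psi)(X)-v(Y)-\Theta(X-Y)$ has a local maximum with $X,Y\notin\Gamma$, where $\Theta$ is $C^2$ with Hessian $J$ at $X-Y$. For each $\e>0$ there are jets as in \eqref{subtract}, with $(p,b)=(D\Theta,\Theta_t)$, $|M_i|\le\e^{-1}+2|J|$ and
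\[
M_1\xi_1\cdot\xi_1-M_2\xi_2\cdot\xi_2\le(J+2\e J^2)(\xi_1-\xi_2)\cdot(\xi_1-\xi_2)\quad\text{for all }\xi_1,\xi_2\in\R^N.
\]
The same holds, with some $b\in\R$, if only the space variable is doubled and $\Theta=\Theta(x-y)$.

\medskip\noindent\textbf{(T2)} \emph{The results of Alexandrov and Jensen} \cite[Theorem A.2, Lemma A.3 and its proof]{CIL}. Let $f$ be continuous and semiconvex on a compact convex set, with all its maximum points in the interior. There are arbitrarily small vectors $q$ such that $f(\xi)-q\cdot\xi$ attains its maximum over this set at a point where $f$ is twice differentiable.

\medskip\noindent\textbf{(T3)} \emph{The weak Harnack inequality} \cite{Wang,IS}, iterated along a chain of cylinders. Let $W\ge0$ be a supersolution of $W_t-\Mm(D^2W)+K|DW|=0$ in a connected open cylinder. If $W\ge1$ on half the measure of a compact cube $\mathcal C$ of this cylinder, then $W\ge c>0$ on any compact subset of the cylinder lying strictly later than $\mathcal C$. The constant $c$ does not depend on $W$.

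\medskip\noindent\textbf{(T4)} \emph{Interior $C^{1,\alpha}$ estimates} \cite{Wang,CKS}. If $F$ satisfies \hyp{F} and is $K$-Lipschitz continuous in $p$, a continuous solution of $u_t+F=0$ in $\{\|Z\|<1\}$ with $|u|\le1$ satisfies $|u(Z)-u(0)-Du(0)\cdot z|\le C\|Z\|^{1+\alpha_0}$, where $C$ and $\alpha_0>0$ are universal.

\section{Statement of the Main Results}\label{main}

We start with the local estimate, which is the central result.

\begin{theorem}\label{thm:reg}
Assume \hyp{F} and \hyp{G}, and let $u$ be a bounded continuous viscosity solution of \eqref{E}-\eqref{V} in $Q_R$, $R\le1$. Then, for all $(x,t),(y,s)\in Q_{R/2}$,
\[
|u(x,t)-u(y,s)|\le C\Big(|x'-y'|+|t-s|^{\frac12+\delta}+|x_N-y_N|\log\frac1{|x_N-y_N|}\Big).
\]
Here $\delta>0$ is universal, and $C$ depends only on $N,\lambda,\Lambda,K,\gamma,R$ and $\osc u$.
\end{theorem}

Under \hyp{\Omega}, continuous solutions of \eqref{P} are thus log-Lipschitz continuous on $\Ob$ and Lipschitz continuous on $\partial\Omega$, locally uniformly in $t\in(0,T)$. The theorem applies in particular to stationary problems.

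\begin{theorem}\label{thm:comp}
Assume \hyp{\Omega}, and either \hyp{A} or \hyp{B}. Let $u,v:\Ob\times[0,T)\to\R$ be a subsolution and a supersolution of \eqref{P}. If $u(\cdot,0)\le v(\cdot,0)$ on $\Ob$, then $u\le v$ on $\Ob\times[0,T)$.
\end{theorem}

The third result shows that the moduli in space and the exponent $1/2$ for $\sigma$ are optimal. In it, $\kappa=0$.

\begin{theorem}\label{thm:sharp}
$(i)$ Let $N=9$, $\lambda<\Lambda$ and $F=-\Mp(M)$. There are a Lipschitz continuous, nonincreasing function $G=G(M)$ and a continuous stationary solution $u$ of \eqref{E}-\eqref{V} in $Q_1$ whose trace is not differentiable at $0$, and which satisfies, for some $c>0$,
\[
u(0,x_N)-u(0,0)\ge c\,x_N\log(1/x_N)\quad\text{for small }x_N>0.
\]
$(ii)$ Let $N=5$ and $0<\e<1$. There is $\sigma=\sigma(x')\in C^{0,1/2}$ such that the heat equation with $G=-\Tr(\sigma\sigma^TM)$ has a nonzero, continuous, stationary solution which is homogeneous of degree $\e$.

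\noindent$(iii)$ Let $N=3$ and $0<\nu<1/2$. There are $\sigma\in C^{0,\nu}$ and H\"older continuous $b,g$, depending only on $x'$, with the following property. The heat equation with $G=-\Tr(\sigma\sigma^TM)-b\cdot p-g$ has two continuous solutions $u,v$ in some $Q_R$ such that $u=v$ at the origin and $u<v$ at all other points with $t\le0$.
\end{theorem}

\section{Maximum Points with the Same Normal Coordinate}\label{doubling}

The first lemma splits a bound on the normal slope of a sum into bounds on the two terms. Normal slopes play a similar role for junctions in the work of Lions and Souganidis \cite{LS}. Our proof follows the classical argument for boundary gradient estimates (see \cite{SS}).

\begin{lemma}\label{slopes}
Let $U_1,U_2$ be bounded and upper semicontinuous near $0$ in $\HH$, and satisfy \eqref{pucci} with some constant in place of $3K$. Assume that $U_i\le0$ on $\Gamma$ and that
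\[
U_1(Z)+U_2(Z)\le\mu z_N+o(\|Z\|).
\]
Then, for every $\mu'>\mu$, there are $m_1,m_2\in\R$ such that $m_1+m_2\le\mu'$ and $U_i\le m_iz_N$ near $0$.
\end{lemma}

\begin{proof}
Let $s_i\in[-\infty,+\infty]$ be the infimum of the $m$ such that $U_i\le mz_N$ near $0$. We have to show that $s_i<+\infty$ and $s_1+s_2\le\mu$. If $k$ and then $k'$ are large, the functions
\[
V_i=(e^{kU_i}-1)/k+k'z_N^2
\]
satisfy $\partial_\tau V_i-\Mp(D^2V_i)\le0$. They are nonpositive on $\Gamma$ and define the same numbers $s_i$.

Fix a small $\rho>0$. For $Z_0\in\Gamma$ near $0$, compare $V_i$ on $\{|Z'-Z_0|\le\rho,\ 0\le z_N\le\rho\}$ with $C_1|Z'-Z_0|^2-C_2z_N^2+C_3z_N$. If $C_1,C_2,C_3$ are chosen large in this order, this function is a strict supersolution which lies above $V_i$ on the boundary of the set. Hence $s_i\le C_3$.

Suppose now that $s_1+s_2=\mu+6\e$ with $\e>0$. Fix $\eta>0$. For small $r$, the functions
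\[
W_i(Z)=(s_i+\eta)z_N-r^{-1}V_i(rz,r^2\tau)
\]
are nonnegative in $Q_4$ and satisfy $\partial_\tau W_i-\Mm(D^2W_i)\ge0$. Fix a cube $\mathcal C$ contained in $\{|z'|\le1,\ 1\le z_N\le2,\ -3\le\tau\le-2\}$. If $r$ is small, then at each $Z\in\mathcal C$ one of the $U_i(rz,r^2\tau)$ is at most $(s_i-2\e)rz_N$, and the corresponding $W_i(Z)$ is at least $\e$. Thus, for some $i$, we have $W_i\ge\e$ on half of $\mathcal C$.

Choose a universal $h\in(0,1)$ so small that, for $Z_0\in\Gamma$ with $|Z_0|\le1/2$,
\[
\chi(Z)=\tfrac12\big(z_N/h+z_N^2/h^2\big)-4|Z'-Z_0|^2
\]
satisfies $\chi_\tau-\Mm(D^2\chi)<0$ on $\{|Z'-Z_0|\le1/2,\ 0\le z_N\le h\}$. By (T3), $W_i\ge c\e$ on $\{|Z'|\le1,\ z_N=h\}$, with $c$ universal. So $W_i\ge c\e\chi$ on the boundary of the former set, and hence inside it. Taking $Z'=Z_0$ gives $W_i\ge c\e z_N/2$ near $0$. This means that $s_i\le s_i+\eta-c\e/2$, which is false for small $\eta$.
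\end{proof}

The next lemma replaces the Jensen--Ishii Lemma for test-functions with a corner along $\{x_N=y_N\}$.

\begin{lemma}\label{corner}
There are universal constants $r_0,C>0$ with the following property. Let $(u,v)$ be a pair, let $\phi$ and $\psi$ be $C^2$ functions on $\Gamma$ and $\HH$, and let $k\ge0$. Assume that
\[
u(X)-v(Y)-\phi(X'-Y')-k|x_N-y_N|-\psi(X)
\]
has a local maximum at $(\bar X,\bar Y)$, with $\bar x_N=\bar y_N$ and $r:=\|\bar X-\bar Y\|<r_0$. With all derivatives taken at this point, set
\[
P=1+k+|D\phi|+|D\psi|,\qquad S=|\phi_t|+|D^2\phi|+|\psi_t|+|D^2\psi|.
\]
$(i)$ If $\bar x_N>0$, then
\[
\psi_t-\Mp(D^2\psi)\le CP(1+|D\psi|)+Cr^\gamma(P^2+S).
\]
$(ii)$ If $\bar x_N=0$, then
\[
\kappa\psi_t-\psi_{x_N}\le K(|\Dp\psi|+|\Dpp\psi|)+Kr^\gamma(1+|D\phi|+r|D^2\phi|).
\]
\end{lemma}

\begin{proof}
We add $|\cdot-(\bar X'-\bar Y')|^4$ to $\phi$, $|\cdot-\bar X|^4$ to $\psi$, and $1$ to $k$. The maximum is then strict.

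\step{a}{Proof of $(i)$.} Replace $|x_N-y_N|$ by $((x_N-y_N)^2+\nu^2)^{1/2}$. The new function has local maximum points which converge to $(\bar X,\bar Y)$ as $\nu\to0$, and it suffices to prove the inequality at these points. By (T1) with $\e$ small, we obtain jets $(b,p,M_1)$, $(b,p,M_2)$ such that $|b|\le S$, $|p|\le P$ and, with $a=|D^2\phi|+1$,
\[
M_1\xi_1\cdot\xi_1-M_2\xi_2\cdot\xi_2\le a|\xi_1-\xi_2|^2\quad\text{whenever }(\xi_1-\xi_2)\cdot e_N=0.
\]
In particular $E=M_2-M_1\ge0$. We claim that
\begin{equation}\label{M2}
|M_2|\le C(P^2+S+|E|).
\end{equation}
Let $e\perp e_N$ be a unit vector. The choices $(\xi_1,\xi_2)=(e,0)$ and $(0,e)$ give $|M_2e\cdot e|\le a+|E|$. The choices $(e_N,e_N\pm e)$ then give $|M_2e\cdot e_N|\le a+|E|$. Hence both matrices are equal to $m\,e_N\otimes e_N+O(a+|E|)$, with the same $m\in\R$. Inequality \eqref{pucci} for $u$ bounds $-m$, and \eqref{pucci} for $-v$ bounds $m$, by the right-hand side of \eqref{M2}. This proves the claim.

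Insert \eqref{M2} in \eqref{subtract}. If $r_0$ is small, the term $Cr^\gamma|E|$ is absorbed by $\lambda\Tr E$, and $(i)$ follows. We decrease $r_0$ so that the constant in $(i)$ satisfies $Cr_0^\gamma\le\lambda/2$.

\step{b}{In case $(ii)$, nearby maximum points lie on the boundary.} Fix $\eta\in(0,1)$ and set
\[
\tilde\psi=\psi+\eta x_N-Lx_N^2,\qquad\tilde u=u-\tilde\psi,\qquad g(h)=(k+1)h-L'h^2.
\]
For all $L,L'>0$, the function
\[
\Psi(X,Y)=\tilde u(X)-v(Y)-\phi(X'-Y')-g(|x_N-y_N|)
\]
has a strict local maximum at $(\bar X,\bar Y)$. We choose $L$, then $L'$, then a small neighborhood $\mathcal N$ of $(\bar X,\bar Y)$, so that all local maximum points of $\Psi$ in $\mathcal N$ lie on $\Gamma\times\Gamma$.

At a local maximum point with $x_N=y_N>0$, part $(i)$ applies with $\tilde\psi$ and $k+1$, because $g(h)\le(k+1)h$. If $\mathcal N$ is small it gives $2\lambda L\le C'+\lambda L$, with $C'$ independent of $L,L'$. This is false for large $L$.

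At a local maximum point with $x_N\ne y_N$, the higher of the two points is not on $\Gamma$. There $u$ or $-v$ is touched from above by a $C^2$ function whose second normal derivative contains the term $-2L'$. If $\mathcal N$ is small, all the other terms in \eqref{pucci} are bounded independently of $L'$, so \eqref{pucci} fails for large $L'$.

Both contradictions persist if $\phi$ is translated by a small vector, and if small linear functions of the tangential variables are added to $\phi$ and $\tilde\psi$. Note that any linear function of $(X',Y')$ is the sum of a linear function of $X'-Y'$ and one of $X'$.

\step{c}{Second-order expansions of the traces.} Take compact neighborhoods $A_1,A_2$ of $\bar X,\bar Y$, each of which is the product of a tangential ball and an interval $[0,\rho]$. We take them so small that $A_1\times A_2\subset\mathcal N$ and that $(\bar X,\bar Y)$ is the only maximum point of $\Psi$ on $A_1\times A_2$. Set
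\[
u^\e(X)=\max_{\hat X\in A_1,\ \hat x_N=x_N}\Big(\tilde u(\hat X)-\frac{|X-\hat X|^2}\e\Big),\qquad
v_\e(Y)=\min_{\hat Y\in A_2,\ \hat y_N=y_N}\Big(v(\hat Y)+\frac{|Y-\hat Y|^2}\e\Big),
\]
and define $\Psi_\e$ as $\Psi$, with $u^\e,v_\e$ in place of $\tilde u,v$.

Let $(X_*,Y_*)$ maximize $\Psi_\e-q\cdot(X',Y')$ on $A_1\times A_2$, and let $\hat X,\hat Y$ realize $u^\e(X_*),v_\e(Y_*)$. As $\e,q\to0$, both $(X_*,Y_*)$ and $(\hat X,\hat Y)$ tend to $(\bar X,\bar Y)$. For small $Z$ with $\hat X+Z\in\HH$,
\begin{equation}\label{magic}
\tilde u(\hat X+Z)-\tilde u(\hat X)\le u^\e(X_*+Z)-u^\e(X_*),
\end{equation}
and the reverse inequality holds for $v$ and $v_\e$. So $(\hat X,\hat Y)$ is a local maximum point of one of the perturbations of $\Psi$ allowed in (b). Consequently, for small $\e$ and $q$, every such $(X_*,Y_*)$ lies on $\Gamma\times\Gamma$.

The restriction of $\Psi_\e$ to $\Gamma\times\Gamma$ is semiconvex. By (T2), we can choose $q$ arbitrarily small and $(X_*,Y_*)$ such that the traces of $u^\e$ and $v_\e$ are twice differentiable at $X_*$ and $Y_*$. Their Hessians in $x'$, denoted by $M_1$ and $M_2$, satisfy the matrix inequality of \hyp{G} with $a=|D^2\phi(X_*-Y_*)|$. Their gradients in $(x',t)$ differ from $(p,b):=(D\phi,\phi_t)(X_*-Y_*)$ by at most $|q|$.

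\step{d}{The normal slopes.} Let $T_1(Z'),T_2(Z')$ be the second-order Taylor polynomials of these traces, without their constant terms. Define
\begin{align*}
U_1(Z)&=u(\hat X+Z)-\tilde\psi(\hat X+Z')-\tilde u(\hat X)-T_1(Z')-\eta|Z'|^2,\\
U_2(Z)&=v(\hat Y)+T_2(Z')-\eta|Z'|^2-v(\hat Y+Z).
\end{align*}
By \eqref{magic}, $U_i\le0$ on $\Gamma$ near $0$. Translating $X_*$ and $Y_*$ by the same vector $Z$ leaves the $\phi$-term and the $g$-term unchanged. So the maximum property and \eqref{magic} give
\[
U_1(Z)+U_2(Z)\le\tilde\psi_{x_N}(\hat X)z_N+O(|Z|^2);
\]
the linear tangential terms cancel because the linear part of $T_1-T_2$ is $q\cdot(Z',Z')$.

By Lemma~\ref{slopes}, $U_i\le m_iz_N$ near $0$, with $m_1+m_2\le\tilde\psi_{x_N}(\hat X)+\eta$. Since $U_i(0)=0$, we have found test-functions for $u$ at $\hat X$ and for $v$ at $\hat Y$, with normal derivatives $m_1$ and $-m_2$. Subtracting the two strong boundary inequalities, we get
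\[
\kappa\psi_t(\hat X)-\psi_{x_N}(\hat X)\le K(|\Dp\psi|+|\Dpp\psi|)(\hat X)+G(\hat Y,p,M_2)-G(\hat X,p,M_1)+C(\eta+|q|).
\]
We apply \eqref{Gstruct} and let $q$, $\e$ and $\eta$ tend to $0$, in this order.
\end{proof}

\section{Proof of the Regularity Result}\label{reg}

\subsection{An Interior Estimate}

The method of Ishii and Lions \cite{IL} applies to ordered pairs as well as to solutions.

\begin{lemma}\label{interior}
Let $(u,v)$ be a pair in $\OO$, let $\mathcal B=\{\|X-X_0\|\le\ell\}\subset\OO\setminus\Gamma$, and let $\ell\le\omega\le1$. If $u\le v$ on $\mathcal B$ and $u(X)-v(Y)\le\omega$ for all $X,Y\in\mathcal B$, then, with $C$ universal,
\[
u(X_0)-v(Y)\le C\,\frac\omega\ell\,\|X_0-Y\|\quad\text{for all }Y\in\mathcal B.
\]
\end{lemma}

\begin{proof}
By \eqref{scale} we may take $X_0=0$ and $\ell=\omega=1$. For $k\ge1$, let
\[
\varrho=(|x-y|^2+k|t-s|)^{1/2},\qquad g(\varrho)=\varrho-\tfrac12\varrho^{1+\gamma/2},\qquad\psi(X)=16\|X\|^4.
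\]
We have $\|X-Y\|\le\varrho\le\sqrt{2k}\,\|X-Y\|$. On $[0,1]$, $g$ is concave, $g(\varrho)\ge\varrho/2$ and $1/4\le g'\le1$. It suffices to show that $u(X)-v(Y)-Lg(\varrho)-\psi(X)\le0$ for $X,Y\in\mathcal B$ with $\varrho\le1$, for suitable universal $k$ and $L\ge4$.

At a positive maximum we have $\|X\|<1/2$ and $0<\varrho<2/L$, so it is a local maximum. If $t\ne s$, we use \eqref{pucci} for $u$ when $t>s$, and for $-v$ when $t<s$. This gives
\[
\frac{Lk}{8\varrho}\le\frac{CL}\varrho+CL^2\le\frac{3CL}\varrho,
\]
with $C$ independent of $k$. We fix $k$ so large that this is false.

Hence $t=s$ and $\varrho=|x-y|$. The Hessian $J$ of $Lg(|\cdot|)$ at $x-y$ satisfies $|J|\le CL/\varrho$, and $e=(x-y)/\varrho$ is an eigenvector with eigenvalue $Lg''(\varrho)$. We apply (T1) with $\e=1/(4|J|)$ and take $\xi_1=-\xi_2=e$. We obtain $|M_2|\le CL/\varrho$ and $\Tr E\ge2L|g''(\varrho)|$. Then \eqref{subtract} gives $L\varrho^{\gamma/2-1}\le CL\varrho^{\gamma-1}$. Since $\varrho<2/L$, this is false for large $L$.
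\end{proof}

\subsection{A Maximum Principle in a Thin Layer}

Fix $0<\beta<1$. For $z_N>0$, set $B(Z)=\|Z\|^\beta+C_0z_N^\beta$. By homogeneity, the time derivative and the second space derivatives of $\|Z\|^\beta$ are bounded by $C\|Z\|^{\beta-2}\le Cz_N^{\beta-2}$. So, if $C_0$ is large,
\begin{equation}\label{barrier}
|B_\tau|+\Mp(D^2B)\le-z_N^{\beta-2},\qquad|DB|\le Cz_N^{\beta-1},\qquad|B_\tau|+|D^2B|\le Cz_N^{\beta-2}.
\end{equation}

\begin{lemma}\label{layer}
There are $\theta_0\in(0,1)$ and $C$, depending only on $\beta$ and on universal constants, with the following property. Let
\begin{equation}\label{param}
0<\theta\le\theta_0,\qquad0<\ell\le\omega\le\theta^3,\qquad\ell^\gamma\le\theta^3.
\end{equation}
Let $c\in\R$ and $X_0,\zeta\in\Gamma$ with $\|\zeta\|\le\ell$. Let $(u,v)$ be a pair in the Euclidean $5\ell$-neighborhood in $\HH$ of the layer
\[
\Sigma=\{|X'-X_0|\le\ell^{1/4},\ 0\le x_N\le\ell\},
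\]
and put $w(X,Y)=u(X)-v(Y+\zeta)-c$. Assume that, for $X\in\Sigma$ and $Y\in\HH$ with $\|X-Y\|\le\ell$,
\begin{equation}\label{layerhyp}
w(X,Y)\le\omega,\qquad\text{and}\qquad w(X,Y)\le\omega\big(\|X-Y\|/\ell\big)^\beta\ \text{ if }x_N=\ell.
\end{equation}
Then $w(X,Y)\le C\omega\theta^\beta$ whenever $X\in\Sigma$, $X'=X_0$ and $\|X-Y\|\le\theta\ell$.
\end{lemma}

\begin{proof}
Define
\begin{align*}
\Phi(X,Y)&=\omega B\Big(\frac{x'-y'}\ell,\ \theta+\frac{|x_N-y_N|}\ell,\ \frac{t-s}{\ell^2}\Big),\\
\psi(X)&=\omega\theta^\beta\Big(2-\frac{x_N}\ell-\frac{x_N^2}{\ell^2}\Big)+\omega\ell^{-1/2}|X'-X_0|^2.
\end{align*}
It suffices to prove that $w-\Phi-\psi\le0$ on $\{X\in\Sigma,\ Y\in\HH,\ \|X-Y\|\le\ell\}$. Suppose that the maximum is positive. Since $\psi\ge0$ and $\Phi\ge\omega(\|X-Y\|/\ell)^\beta$, assumption \eqref{layerhyp} excludes $\|X-Y\|=\ell$, $x_N=\ell$ and $|X'-X_0|=\ell^{1/4}$. So we have a local maximum point $(X,Y)$ in $\HH\times\HH$.

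On $\Sigma$ we have $|\psi_t|+|\Dp\psi|+|\Dpp\psi|\le C\omega\ell^{-1/2}$. If $\theta_0$ is small, \eqref{param} then gives
\begin{equation}\label{psi}
\psi_t-\Mp(D^2\psi)\ge\lambda\omega\theta^\beta\ell^{-2},\qquad-\psi_{x_N}\ge\omega\theta^\beta\ell^{-1},\qquad1+|D\psi|\le C\omega\ell^{-1}.
\end{equation}

\step{a}{The case $x_N\ne y_N$.} Let $h=\theta+|x_N-y_N|/\ell\le2$. We use \eqref{pucci} at the higher of the two points $X$ and $Y+\zeta$. By \eqref{barrier} and \eqref{psi},
\[
\omega\ell^{-2}h^{\beta-2}\le C\omega^2\ell^{-2}h^{2\beta-2}.
\]
Hence $1\le C\omega$, which is false for small $\theta_0$.

\step{b}{The case $x_N=y_N$.} Let $\phi$ be the function obtained by setting $x_N=y_N$ in $\Phi$. By \eqref{barrier}, $\Phi\le\phi+k|x_N-y_N|$ with $k=C\omega\theta^{\beta-1}/\ell$. So Lemma~\ref{corner} applies at $(X,Y+\zeta)$, after a translation of $\phi$, with
\[
r\le2\ell,\qquad P\le C\omega\theta^{\beta-1}\ell^{-1},\qquad P^2+S\le C\omega\theta^{\beta-2}\ell^{-2}.
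\]
If $x_N>0$, we divide the inequality in part $(i)$ by $\omega\theta^\beta\ell^{-2}$ and find
\[
\lambda\le C\omega\theta^{-1}+C\ell^\gamma\theta^{-2}\le C\theta.
\]
If $x_N=0$, we divide the inequality in part $(ii)$ by $\omega\theta^\beta\ell^{-1}$ and find
\[
1\le C\ell^{1/2}\theta^{-1}+C\ell^\gamma\theta^{-2}\le C\theta^{1/2}.
\]
Both are false for small $\theta_0$.
\end{proof}

The last inequality explains the exponent $1/2$. If $\sigma\in C^{0,\nu}$, the boundary diffusion contributes $\ell^{2\nu-1}\theta^{-2}$ to its right-hand side.

\subsection{H\"older Estimates for Ordered Pairs}

Let $\OO_\rho$ be the set of points of $\HH$ at Euclidean distance larger than $\rho$ from $\HH\setminus\OO$.

\begin{proposition}\label{holder}
Let $(u,v)$ be a pair in $\OO$ with $u\le v$ and $\sup u-\inf v\le A$. For all $\alpha\in(0,1)$ and $\rho_0>0$,
\[
u(X)-v(Y)\le C\|X-Y\|^\alpha\quad\text{for }X\in\OO_{\rho_0},\ Y\in\OO,
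\]
where $C$ depends only on $\alpha,\rho_0,A$ and on universal constants.
\end{proposition}

\begin{proof}
Set
\[
m(\ell,\rho)=\sup\{u(X)-v(Y):\ X\in\OO_\rho,\ Y\in\OO,\ \|X-Y\|\le\ell\}.
\]
We first find $\theta,\omega_0,\ell_0>0$ such that $\theta^\alpha\le1/2$ and, for $\ell\le\ell_0$ and $\ell\le\omega\le\omega_0$,
\begin{equation}\label{decay}
m(\ell,\rho)\le\omega\quad\Longrightarrow\quad m(\theta\ell,\rho+2\ell^{1/4})\le\theta^\alpha\omega.
\end{equation}
Assume that $m(\ell,\rho)\le\omega$. Lemma~\ref{interior}, used in balls of radius $\ell/2$, gives a universal $C_1\ge2$ such that
\begin{equation}\label{top}
u(X)-v(Y)\le C_1\omega\|X-Y\|/\ell\quad\text{if }X\in\OO_{\rho+\ell},\ x_N\ge\ell,\ \|X-Y\|\le\ell.
\end{equation}
Let $\beta=(1+\alpha)/2$, $X\in\OO_{\rho+2\ell^{1/4}}$ and $\|X-Y\|\le\theta\ell$. If $x_N\ge\ell$, we use \eqref{top}. If $x_N<\ell$, the layer centered at $X'$ lies in $\OO_{\rho+5\ell}$ for small $\ell$, and we use Lemma~\ref{layer} with $\zeta=0$, $c=0$ and $C_1\omega$ in place of $\omega$. In both cases $u(X)-v(Y)\le C\theta^\beta\omega$. Fix $\theta\le\theta_0$ such that $C\theta^\beta\le\theta^\alpha\le1/2$. Then take $\omega_0=\theta^3/C_1$, and $\ell_0\le\omega_0$ small enough for \eqref{param}. This proves \eqref{decay}.

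If $m(\ell,\rho)\le\omega$ with $\omega>\omega_0$, we apply \eqref{decay} to the ordered pair $(u,v+\omega-\omega_0)$ and obtain
\[
m(\theta\ell,\rho+2\ell^{1/4})\le\omega-\omega_0/2.
\]
Decrease $\ell_0$ so that $\sum_{j\ge0}2(\theta^j\ell_0)^{1/4}\le\rho_0/2$, and start from $m(\ell_0,\rho_0/2)\le A$. After at most $2A/\omega_0+1$ steps the bound is $\omega_0$. From then on \eqref{decay} applies at every step, since the condition $\ell\le\omega$ is preserved. Hence $m(\theta^j\ell_0,\rho_0)\le C\theta^{j\alpha}$ for all $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}

By Proposition~\ref{holder} with $v=u$, we have $|u(X)-u(Y)|\le C_\beta\|X-Y\|^\beta$ in $Q_{7R/8}$, for every $\beta<1$.

\step{a}{An expansion away from the boundary.} Let $X\in Q_{3R/4}$ with $x_N\ge\ell$, where $\ell$ is small. Rescale $u-u(X)$ around $X$ by \eqref{scale}, with $\omega=C_\beta\ell^\beta$. By Lemma~\ref{interior}, the rescaled function has a universal Lipschitz constant in space in $\{\|Z\|<1/4\}$. We can therefore truncate the nonlinearity for large gradients and apply (T4). With a universal $\alpha_0$, which is independent of $\beta$, we get
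\begin{equation}\label{taylor}
|u(X+Z)-u(X)-Du(X)\cdot z|\le C\ell^\beta(\|Z\|/\ell)^{1+\alpha_0}\quad\text{for }\|Z\|\le\ell/8.
\end{equation}

\step{b}{Tangential increments.} Let $\e=\gamma/8$. Since $(1-\e)(1+\gamma/4)>1$, we can fix universal $\beta\in(4/5,1)$ and $\delta\in(0,1/2)$ such that
\[
\beta(1-\e)+\e(1+\alpha_0)\ge1+2\delta,\qquad\beta(1-\e)(1+\gamma/4)\ge1+2\delta.
\]
For $\zeta\in\Gamma$ small and $R/2\le\rho\le3R/4$, set
\[
\mathcal I(\zeta,\rho)=\sup_{X\in Q_\rho}\big(u(X)-u(X+\zeta)\big)_+.
\]
We claim that, if $r=\|\zeta\|$ is at most a small constant $r_1$, and $\ell=r^{1-\e}$, then
\begin{equation}\label{halving}
\mathcal I(\zeta,\rho-2\ell^{1/4})\le\tfrac12\,\mathcal I(2\zeta,\rho)+Cr^{1+2\delta}.
\end{equation}
Indeed, \eqref{taylor} with $Z=\zeta$ and $Z=2\zeta$ shows that
\[
u(X)-u(X+\zeta)\le c:=\tfrac12\,\mathcal I(2\zeta,\rho)+Cr^{1+2\delta}\quad\text{if }X\in Q_\rho,\ x_N\ge\ell.
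\]
For such $X$, we have $u(X)-u(Y+\zeta)-c\le u(X+\zeta)-u(Y+\zeta)\le C\|X-Y\|^\beta$. Since $c\ge0$, assumption \eqref{layerhyp} holds with $v=u$ and $\omega=C\ell^\beta$ in every layer contained in $Q_\rho$. The choice $\theta=\ell^{\gamma/4}$ satisfies \eqref{param} for small $r$. Lemma~\ref{layer}, with $Y=X$, gives
\[
u(X)-u(X+\zeta)\le c+C\ell^{\beta(1+\gamma/4)}\quad\text{if }X\in Q_{\rho-2\ell^{1/4}},\ x_N\le\ell.
\]
This proves \eqref{halving}.

We iterate \eqref{halving} up to the first index $J$ such that $\|2^J\zeta\|>r_1$. The numbers $\|2^j\zeta\|$ increase with a ratio between $\sqrt2$ and $2$, so the total loss in $\rho$ is at most $R/8$ if $r_1$ is small. Hence
\[
\mathcal I(\zeta,5R/8)\le C2^{-J}+C\sum_{j<J}2^{-j}\|2^j\zeta\|^{1+2\delta}.
\]
If $\zeta$ is an increment in $x'$, then $\|2^j\zeta\|=2^jr$ and the right-hand side is at most $Cr$. If $\zeta$ is an increment in time, then $\|2^j\zeta\|=2^{j/2}r$ and it is at most $Cr^{1+2\delta}$. This proves the estimate in $Q_{5R/8}$ when $x_N=y_N$.

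\step{c}{Normal increments.} Fix $Y\in Q_{R/2}$ and a small $\rho\le R/16$. On the set $\mathcal D=\{X:\ \|X-Y\|\le\rho,\ h:=x_N-y_N\ge0\}$, consider
\[
\chi(X)=L\big(\|X-Y\|+C_2\,h\log(1/h)\big),\qquad L=C_3\rho^{-1/2}.
\]
By (b) and the $C^{0,1/2}$ estimate, $|u-u(Y)|\le\chi$ on $\partial\mathcal D$ for some $C_3$ independent of $\rho$. If $C_2$ is a large universal constant, then for $h>0$
\[
\chi_t-\Mp(D^2\chi)\ge L/h,\qquad3K(1+|D\chi|^2)\le CL^2\log^2h.
\]
Since $Lh\log^2h\le C_3\rho^{1/2}\log^2\rho$, the function $\chi$ is a strict supersolution of \eqref{pucci} if $\rho$ is small. Both $u$ and $-u$ satisfy \eqref{pucci}, so $|u-u(Y)|\le\chi$ in $\mathcal D$. Taking $X'=Y'$ and using (b) ends the proof.\hfill\textbf{Q.E.D.}

\section{Proof of the Comparison Result}\label{comp}

We first show that the difference of a subsolution and a supersolution satisfies a linearized boundary condition. This uses neither \hyp{A} nor \hyp{B}.

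\begin{proposition}\label{linearized}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{E}-\eqref{V}. If $\varphi\in C^2$ and $u-v-\varphi$ has a local maximum at $X_0\in\Gamma$, then
\[
\kappa\varphi_t-\varphi_{x_N}\le K(|\Dp\varphi|+|\Dpp\varphi|)\quad\text{at }X_0.
\]
\end{proposition}

\begin{proof}
We may assume that the maximum is $0$. Suppose that the inequality fails. Then there is $\eta\in(0,1)$ such that both $u-\varphi$ and $u-\varphi-\eta x_N$ are subsolutions of \eqref{V} near $X_0$. By \hyp{F}, each of them forms a pair with $v$ near $X_0$, for a larger constant $K$.

Choose $\beta<1$ with $\beta(1+\gamma/4)>1$; in particular $\beta>4/5$. Since $u-\varphi\le v$, Proposition~\ref{holder} gives
\[
(u-\varphi)(X)-v(Y)\le C\|X-Y\|^\beta\quad\text{near }X_0.
\]
For small $\ell$, Lemma~\ref{layer} therefore applies to $(u-\varphi-\eta x_N,v)$, with $\zeta=0$, $c=-\eta\ell$, $\omega=(C+1)\ell^\beta$ and $\theta=\ell^{\gamma/4}$. At $X=Y=X_0$ it yields $\eta\ell\le C\ell^{\beta(1+\gamma/4)}$, which is false for small $\ell$.
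\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Suppose that $\sup(u-v)>0$. Fix $\mu>0$ such that the subsolution $u_\mu=u-\mu/(T-t)$ still satisfies $\sup(u_\mu-v)>0$. For small $\eta>0$, the function $u_\mu+\eta(d+d^{5/4})-v$ attains its maximum $m_\eta$ at a point $X_0=(x_0,t_0)$. This point stays in a fixed compact subset of $\Ob\times(0,T)$ as $\eta\to0$.

\step{a}{The maximum point is not on the boundary.} If $x_0\in\partial\Omega$, then $u_\mu-v+\eta d$ also has a maximum at $X_0$. In a normal chart, Proposition~\ref{linearized} with $\varphi=-\eta x_N$ gives $\eta\le0$. Hence $x_0\in\Omega$.

Put $\tilde u=u_\mu+\eta(d+d^{5/4})-m_\eta$, so that $\tilde u\le v$ with equality at $X_0$. We have $\Mp(-D^2(d+d^{5/4}))\le C-cd^{-3/4}$ in $\Omega$, with $c>0$. Therefore
\begin{equation}\label{strict}
\tilde u_t+F(X,D\tilde u,D^2\tilde u)\le-\mu T^{-2}+\eta\big(C+C|D\tilde u|-cd^{-3/4}\big)\quad\text{in }\Omega\times(0,T).
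\end{equation}

\step{b}{Conclusion under \hyp{B}.} In this case the term $C|D\tilde u|$ is absent from \eqref{strict}. For small $\eta$, $\tilde u-|X-X_0|^4$ is then a subsolution near $X_0$. Its difference with $v$ has a strict maximum at $X_0$, which contradicts \hyp{B}.

\step{c}{Conclusion under \hyp{A}.} A function touching $\tilde u$ from above at a boundary point also touches $u_\mu-m_\eta$ there. Together with \eqref{strict}, this shows that $(\tilde u,v)$ is a pair in each chart, with constants independent of $\eta$. By Proposition~\ref{holder}, $\tilde u(X)-v(Y)\le C\|X-Y\|^{1/2}$ in a neighborhood of $X_0$ of fixed size. We apply Lemma~\ref{interior} with $\ell$ a small multiple of $d(x_0)$ and $\omega=C\ell^{1/2}$. For $X,Y$ close to $X_0$, we get
\begin{equation}\label{gradbound}
\tilde u(X)-v(Y)\le P\|X-Y\|,\qquad P=Cd(x_0)^{-1/2},
\end{equation}
with $C$ independent of $\eta$.

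We now argue as in \cite{IL}. The function
\[
\tilde u(x,t)-v(y,t)-\frac{|x-y|^2}{2\e}-|(x,t)-X_0|^4
\]
has nonnegative local maxima at points which converge to $(x_0,x_0,t_0)$ as $\e\to0$. By \eqref{gradbound}, $|x-y|\le2P\e$ at these points. So (T1) gives jets with $|p|\le2P$ and $M_1\xi_1\cdot\xi_1-M_2\xi_2\cdot\xi_2\le3|\xi_1-\xi_2|^2/\e$. Taking a unit vector $\xi_1$ and $\xi_2=(1\pm\nu)\xi_1$, we find
\[
\nu|M_2|\le|E|+3\nu^2/\e\quad\text{for }0\le\nu\le1.
\]
With $\nu=K|x-y|^{\gamma_1}/\lambda$, assumptions \hyp{F} and \hyp{A} give
\[
F(y,t,p,M_2)-F(x,t,p,M_1)\le-\lambda|E|+\lambda\nu(1+4P^2+|M_2|)\le\lambda\nu(1+4P^2)+3\lambda\nu^2/\e.
\]
The right-hand side tends to $0$ with $\e$, because $\gamma_1>1/2$. By \eqref{strict}, we obtain in the limit
\[
\mu T^{-2}\le\eta\big(C+Cd(x_0)^{-1/2}-cd(x_0)^{-3/4}\big)\le C'\eta,
\]
where $C'$ does not depend on $\eta$ or $x_0$. This is false for small $\eta$.
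\end{proof}

\begin{remark}\label{AB}\rm
If $F$ satisfies \hyp{F} and \hyp{A} and is $K$-Lipschitz continuous in $p$, then \hyp{B} holds. Indeed, near a strict interior maximum of $u-v$, the function $u-v-\mu t$ has a local maximum for small $\mu>0$. Lemma~\ref{interior} gives \eqref{gradbound} there, for some $P$, and the argument of (c) leads to $\mu\le0$.
\end{remark}

\section{Proof of the Optimality Results}\label{examples}

The solutions below are classical except at $x=0$. At that point no smooth function touches their traces from above or from below, so they are viscosity solutions.

\subsection{A Solution Which Is Not Lipschitz Continuous}

We prove Theorem~\ref{thm:sharp}-$(i)$. Identify $\R^8$ with the space $\EE$ of traceless Hermitian $3\times3$ matrices, with the scalar product $\Tr(\xi_1\xi_2)$. For $\xi\in\EE$ set
\[
w_0(\xi)=\frac{\Tr\xi^3}{|\xi|^2},\qquad w(\xi)=(1+|\xi|)\,w_0(\xi),\qquad w_0(0)=w(0)=0.
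\]
The function $w_0$ is odd and homogeneous of degree one. It is not linear, since it vanishes at $\diag(1,-1,0)$ and $\diag(1,0,-1)$ but not at their sum. An odd function which lies on one side of a linear function is equal to it. Hence $w$ is not differentiable at $0$, and no smooth function touches it there. The key property of $w$ is proved in the Appendix.

\begin{lemma}\label{cubic}
For $x,y\in\EE$ with $0<|x|,|y|\le1$, the largest eigenvalue of $D^2w(x)-D^2w(y)$ satisfies
\[
\lambda_{\max}\big(D^2w(x)-D^2w(y)\big)\ge\frac1{20}\left(\Big|\log\frac{|x|}{|y|}\Big|+\Big|\frac x{|x|}-\frac y{|y|}\Big|\right).
\]
\end{lemma}

\step{a}{The solution.} Multiply $w$ by a smooth radial cut-off function which equals $1$ for $|x'|\le2$. Let $u$ be the bounded solution of $\Mp(D^2u)=0$ in $\{x_N>0\}$ with these boundary values. The function $B(x,0)$ of \eqref{barrier} is a supersolution which tends to infinity, and its translates are barriers at boundary points. So comparison holds for bounded functions in the half-space and in strips, and $u$ exists by Perron's method. By comparison, $u$ is Lipschitz continuous in $x'$, with the constant $L$ of its boundary values.

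For $0<r\le1$, let $u_r(x)=r^{-1}\big(u(rx)-u(0,r)x_N\big)$. This function solves the same equation, and $|u_r|\le L|x'|$ for $x_N\in\{0,1\}$. By comparison in the strip,
\[
|u_r|\le L\big(1+|x'|^2+Cx_N(1-x_N)\big)\quad\text{for }0\le x_N\le1.
\]
The trace of $u_r$ is $(1+r|x'|)w_0(x')$ for $|x'|\le2$. We now use the $C^{2,\alpha}$ estimates up to a flat boundary for convex equations with smooth Dirichlet data (see \cite[Chapter 9]{CC} and \cite{SS}). They show that the $u_r$ are bounded in $C^{2,\alpha}$ in a fixed neighborhood of $\{|x'|=1,\ x_N=0\}$ in the closed half-space.

This has two consequences. First, $g=u_{x_N}(\cdot,0)$ satisfies
\begin{equation}\label{Dg}
|Dg(x')|\le C/|x'|\quad\text{for }0<|x'|\le1.
\end{equation}
Second, fix a unit vector $e\in\EE$ with $D^2w_0(e)\ne0$. There is $c\in(0,1/4)$ such that, for small $r$,
\begin{equation}\label{hess}
|D^2u|\ge c/r\quad\text{in }H_r:=\{x_N>0,\ |x-(re,0)|<cr\}.
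\end{equation}

\step{b}{The boundary condition.} Integrate \eqref{Dg} along a radius and a great circle. By Lemma~\ref{cubic}, there is $L'$ such that
\[
g(x')\le g(y')+L'\lambda_{\max}\big(D^2w(y')-D^2w(x')\big)\quad\text{for }0<|x'|,|y'|\le1.
\]
Consequently the function
\[
G(M)=\inf_{0<|y'|\le1}\Big\{g(y')+L'\lambda_{\max}\big(D^2w(y')-M\big)\Big\}
\]
satisfies $G(D^2w(x'))=g(x')$. It is an infimum of nonincreasing, $L'$-Lipschitz functions, and it is finite at one point. So it is finite, nonincreasing and Lipschitz continuous, and \hyp{G} holds. The function $u$ satisfies \eqref{V} classically for $0<|x'|<1$.

\step{c}{The logarithm.} Since $\lambda<\Lambda$, the equation gives $-\Delta u\ge c|D^2u|$. The function $W(x)=u(x',x_N)+u(-x',x_N)$ is bounded and superharmonic, and it vanishes on the boundary because $w$ is odd. It is therefore nonnegative, and it dominates the Green potential of $-\Delta W$.

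The Green function of the half-space with pole $(0,h)$ is at least $c\,h\,y_N|y|^{-N}$ for $|y|\ge2h$. By \eqref{hess}, each of the disjoint sets $H_r$, with $r=2^{-j}$ small and $r\ge4h$, contributes at least $ch$ to the potential at $(0,h)$. Hence $2u(0,h)=W(0,h)\ge ch\log(1/h)$ for small $h$.\hfill\textbf{Q.E.D.}

\subsection{Loss of Regularity at the Exponent 1/2}

The Dirichlet eigenvalues of the hemisphere are $k(k+N-2)$, $k=1,2,\dots$ So, if $\mu>0$ is not an integer, every smooth $\mu$-homogeneous function on $\R^{N-1}\setminus\{0\}$ has a unique $\mu$-homogeneous harmonic extension to the half-space which is smooth up to the boundary, except at $0$. This extension commutes with rotations in $x'$ and depends smoothly on $\mu$.

The proof of Theorem~\ref{thm:sharp}-$(ii)$ is in the spirit of Safonov's example \cite{Sa}. Write $x'=(y,z)\in\R^2\times\R^2$, and let $u$ be the extension of
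\[
f(x')=|x'|^{\e-2}(|y|^2-|z|^2).
\]
Let $|x'|=1$. In a unit direction $(e,0)$ with $e\perp y$, the second derivative of $f$ is $2-(2-\e)f\ge\e$. In a unit direction $(0,e)$ with $e\perp z$, it is $-2-(2-\e)f\le-\e$. So $D^2f$ is indefinite at every point of the sphere.

Near each such point, there is thus a smooth positive definite matrix $a_0$ with $\Tr(a_0D^2f)=-u_{x_N}$. These conditions on $a_0$ are convex, so a partition of unity defines $a_0$ on the whole sphere. Set
\[
\sigma(x')=|x'|^{1/2}\,a_0(x'/|x'|)^{1/2}.
\]
Then $\sigma\in C^{0,1/2}$, and the boundary condition holds for all $x'\ne0$ by homogeneity. No smooth function touches $f$ at $0$, because $f$ changes sign and $\e<1$.\hfill\textbf{Q.E.D.}

\subsection{Loss of Comparison below the Exponent 1/2}

We prove Theorem~\ref{thm:sharp}-$(iii)$. Let $\beta=1-2\nu\in(0,1)$ and let $(r,\vartheta)$ be polar coordinates for $x'\in\R^2$. Take $\sigma=r^\nu x'/r\in C^{0,\nu}$. The principal part of the boundary operator is
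\[
\mathcal Lu=-u_{x_3}-r^{1-\beta}u_{rr}.
\]
The functions
\[
V_1=\frac{(2|x|+x_3)(x_1^2-x_2^2)}{2(|x|+x_3)^2},\qquad W_1=x_3\log(|x|+x_3)-|x|
\]
are harmonic. Their traces are $r\cos2\vartheta$ and $-r$, and they satisfy $\mathcal LV_1=\frac32\cos2\vartheta$ and $\mathcal LW_1=-\log r$.

Let $V_2$ be the homogeneous harmonic extension of $\frac3{2\beta(1+\beta)}r^{1+\beta}\cos2\vartheta$, and let $E_\mu$ be that of $r^\mu/(\mu(\mu-1))$. Put $W_2=-\partial_\mu E_\mu|_{\mu=1+\beta}$, so that $\partial_{rr}W_2=-r^{\beta-1}\log r$ on the boundary. Then $V=V_1+V_2$ and $W=W_1+W_2$ are harmonic and satisfy, on the boundary,
\[
\mathcal LV=c_1r^\beta\cos2\vartheta,\qquad\mathcal LW=r^\beta(c_2+c_3\log r),\qquad W_r=-1+r^\beta(c_4+c_5\log r),
\]
for some constants $c_i$. For small $r$, define
\[
b=\frac{\mathcal LW}{W_r}\,\frac{x'}r,\qquad g=\mathcal LV-b\cdot\Dp V.
\]
These functions are $O(r^{\beta/2})$ and their gradients are $O(r^{\beta/2-1})$, so they are H\"older continuous. By construction,
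\[
v=V\qquad\text{and}\qquad u=V+\tfrac12\big(W+t+\tfrac12x_3^2\big)
\]
solve the heat equation and the condition $\mathcal Lu-b\cdot\Dp u=g$ for small $x\ne0$.

At a fixed time and up to a constant, their traces are $r(\cos2\vartheta-c)+o(r)$, with $c=0$ or $c=1/2$. They have a convex corner along the $x_1$-axis and a concave corner along the $x_2$-axis, so there is no test-function at $x=0$. Finally, $W+x_3^2/2\le-|x|/2$ near $0$, and hence $u-v\le t/2-|x|/4$.\hfill\textbf{Q.E.D.}

\section{Further Results and Open Questions}\label{further}

\subsection*{Existence}

\begin{proposition}\label{exist}
Under the assumptions of Theorem~\ref{thm:comp}, for each $u_0\in C(\Ob)$, problem \eqref{P} has a unique bounded continuous solution with $u(\cdot,0)=u_0$.
\end{proposition}

\begin{proof}
Given $\e>0$, choose $w\in C^2(\Ob)$ with $|w-u_0|\le\e$. If $L$ and then $L'$ are large, the functions
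\[
u_\e^\pm=w\pm(\e+\e e^{-Ld}+L't)
\]
are a classical supersolution and subsolution. Let $u$ be the supremum of all subsolutions with initial values at most $u_0$. By Theorem~\ref{thm:comp}, $u_\e^-\le u\le u_\e^+$ for every $\e$, so both semicontinuous envelopes of $u$ equal $u_0$ at $t=0$. By Perron's method \cite{CIL}, the upper envelope is a subsolution and the lower one is a supersolution. They coincide by Theorem~\ref{thm:comp}, which also gives uniqueness.
\end{proof}

\subsection*{The ergodic problem and the large time behavior}

\begin{theorem}\label{thm:erg}
Assume \hyp{\Omega} and \hyp{B}, with $F$ and $G$ independent of $t$. There is a unique $\bar c\in\R$ such that
\begin{equation}\label{erg}
F(x,D\chi,D^2\chi)=\bar c\ \text{ in }\Omega,\qquad\partial_n\chi+G(x,\nabla_T\chi,\nabla_T^2\chi)=\kappa\bar c\ \text{ on }\partial\Omega
\end{equation}
has a solution $\chi\in C(\Ob)$. This solution is unique up to an additive constant. It is log-Lipschitz continuous on $\Ob$ and Lipschitz continuous on $\partial\Omega$. Moreover, there are $C,\nu>0$ such that every continuous solution $u$ of \eqref{P} on $\Ob\times[0,\infty)$ satisfies, for some $m\in\R$,
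\[
\max_{\Ob}|u(\cdot,t)+\bar ct-\chi-m|\le Ce^{-\nu t}\osc\big(u(\cdot,0)-\chi\big).
\]
\end{theorem}

\begin{proof}
Let $S_t$ be the semigroup given by Proposition~\ref{exist}. We first find $c_0\in(0,1)$ such that
\begin{equation}\label{contract}
\osc(S_3u_0-S_3v_0)\le(1-c_0)\osc(u_0-v_0)\quad\text{for all }u_0,v_0\in C(\Ob).
\end{equation}
Let $u,v$ be the two solutions, $w=u-v$ and $A=\osc(u_0-v_0)$; we may assume that $A>0$. After adding a constant, $0\le w\le A$ by comparison. Fix a compact cube in $\Omega\times(0,1)$. Replacing $(u,v)$ by $(v+A,u)$ if necessary, we have $w\ge A/2$ on half of this cube.

The function $w$ is a supersolution of $w_t-\Mm(D^2w)+K|Dw|=0$. Indeed, if $\varphi$ touched $w$ strictly from below and violated this inequality, then $v+\varphi$ would be a local subsolution and $v+\varphi-u$ would contradict \hyp{B}. So, for each small $h>0$, (T3) gives $w\ge4c_0A$ on $\{d\ge h\}\times[1,3]$, with $c_0=c_0(h)>0$.

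In $\{d\le h\}\times[1,3)$ consider, for $\mu>0$,
\[
\varphi=c_0A\Big(\frac d{2h}+\frac{d^2}{2h^2}+t-2\Big)-\frac\mu{3-t}.
\]
We fix $h$, depending only on the data, so small that $\varphi_t-\Mm(D^2\varphi)+K|D\varphi|<0$ in this set and $\kappa\varphi_t+\partial_n\varphi<0$ on $\partial\Omega$. We have $\varphi\le w$ when $t=1$ or $d=h$. A positive maximum of $\varphi-w$ cannot be attained inside the domain, and Proposition~\ref{linearized}, applied to $v-u$, excludes the boundary. Hence $\varphi\le w$. Letting $\mu\to0$ and $t\to3$ gives $w(\cdot,3)\ge c_0A$, which proves \eqref{contract}.

Thus $S_3$ is a strict contraction of the Banach space $C(\Ob)/\R$. Let $\chi$ represent its fixed point. Since $S_t$ commutes with $S_3$, we have $S_t\chi=\chi+c(t)$, where $c$ is continuous and additive. So $c(t)=-\bar ct$ and $\chi$ solves \eqref{erg}. Every solution of \eqref{erg} yields a fixed point, which gives the uniqueness of $\bar c$ and $\chi$. The regularity follows from Theorem~\ref{thm:reg}.

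Finally, the maximum of $u(\cdot,t)+\bar ct-\chi$ is nonincreasing in $t$ and its minimum is nondecreasing. Their difference decays exponentially by \eqref{contract}, and $m$ is their common limit.
\end{proof}

\subsection*{Some open questions}

By adding dummy variables, Theorem~\ref{thm:sharp}-$(i)$ holds for all $N\ge9$. We do not know the largest dimension in which solutions are always Lipschitz continuous, nor whether the logarithm can occur when $F$ is linear or $G$ is convex.

Comparison at the endpoint $\sigma\in C^{0,1/2}$ is left open, and so is the case of coefficients which are only continuous in time.

Uniform ellipticity of $F$ is used both in the interior estimates and in Lemma~\ref{slopes}. For the degenerate equations of \cite{BC} there is no local regularizing effect in general, and the natural question is which moduli of continuity are propagated from the initial data.

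\section*{Appendix: Proof of Lemma~\ref{cubic}}

Write $w(x)=k(|x|)\Tr x^3$, with $k(r)=r^{-2}+r^{-1}$. For $\xi\in\EE$ set
\[
f(\xi)=\frac{2\Tr\xi^3}{|\xi|^2},\qquad\Phi(\xi)=\Big(1-\frac1{2\max(1,|\xi|)}\Big)f(\xi).
\]

\step{a}{A formula for the Hessian.} Let $\xi=k(|x|)x$ and $r=|x|$. Then $|\xi|=1+1/r$ and $-rk'(r)/k(r)=2-1/|\xi|$. For a unit vector $h\in\EE$ orthogonal to $x$, it follows that
\begin{equation}\tag{A.1}\label{hessian}
D^2w(x)h\cdot h=6k(r)\Tr(xh^2)+\frac{k'(r)}r\Tr x^3=6\Tr(\xi h^2)-\Phi(\xi).
\end{equation}

\step{b}{A bound on the gradient of $\Phi$.} Let $|\xi|=1$. The gradient of $f$ in $\EE$ is the matrix $6\xi^2-2I-4(\Tr\xi^3)\xi$. If $s$ is an eigenvalue of $\xi$, then $s^2\le2/3$, and the characteristic equation gives $\Tr\xi^3=3s^3-\frac32s$. The corresponding eigenvalues of $\nabla f(\xi)$ and of $f(\xi)\xi$ are therefore
\[
1-3(2s^2-1)^2\le1\qquad\text{and}\qquad3s^2(2s^2-1)\le\tfrac23.
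\]
If now $|\xi|=R>1$ and $\hat\xi=\xi/R$, then
\[
\nabla\Phi(\xi)=\Big(1-\frac1{2R}\Big)\nabla f(\hat\xi)+\frac1{2R}f(\hat\xi)\hat\xi.
\]
For $0<|\xi|<1$ we have $\nabla\Phi=\frac12\nabla f$. In both cases, as Hermitian matrices,
\begin{equation}\tag{A.2}\label{grad}
\nabla\Phi(\xi)\le\Big(1-\frac1{6\max(1,|\xi|)}\Big)I.
\end{equation}

\step{c}{The choice of a direction.} Let $x\ne y$, $\xi=k(|x|)x$, $\eta=k(|y|)y$ and $\zeta=\xi-\eta$. Let $-m$ be the smallest eigenvalue of $\zeta$; since $\zeta$ is traceless, $m\ge|\zeta|/\sqrt6$. Work in an orthonormal basis in which $\zeta$ is diagonal with last entry $-m$.

The traceless Hermitian matrices supported in the upper left $2\times2$ block form a space of dimension three. So this space contains a unit vector $h$ orthogonal to both $x$ and $y$. We have $h^2=\frac12\diag(1,1,0)$, and hence $6\Tr(\zeta h^2)=3m$.

Since $\nabla\Phi$ is traceless, $\Tr(\nabla\Phi\,\zeta)=\Tr(\nabla\Phi\,(\zeta+mI))$, and $\zeta+mI$ is nonnegative with trace $3m$. We integrate \eqref{grad} along the segment from $\eta$ to $\xi$ and use \eqref{hessian}. This gives
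\[
\big(D^2w(x)-D^2w(y)\big)h\cdot h=3m-\Phi(\xi)+\Phi(\eta)\ge\frac m2\int_0^1\frac{ds}{\max(1,|\eta+s\zeta|)}\ge\frac{\mathcal J}{2\sqrt6},
\]
where $\mathcal J=\log\big(1+|\zeta|/\min(|\xi|,|\eta|)\big)$.

Finally, since $|\xi|=1+1/|x|$, $|\eta|=1+1/|y|$ and $|x|,|y|\le1$, we have
\[
\Big|\log\frac{|x|}{|y|}\Big|\le2\Big|\log\frac{|\xi|}{|\eta|}\Big|\le2\mathcal J,\qquad
\Big|\frac x{|x|}-\frac y{|y|}\Big|\le\min\Big(2,\frac{|\zeta|}{\min(|\xi|,|\eta|)}\Big)\le2\mathcal J.
\]
The lemma follows because $8\sqrt6\le20$.\hfill\textbf{Q.E.D.}

\end{document}
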